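# Ruling Sets of Radius Three in O(log log log n) Rounds of Scalable MPC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a massively parallel computation (MPC) algorithm, in the strongly sublinear memory regime, that computes a 3-ruling set of any $n$-vertex graph in $O(\log\log\log n)$ rounds with high probability. The best previous bound was $\tilde O(\log^{1/14} n)$ [Kothapalli, Pai, and Pemmaraju, FSTTCS'20], and for every constant radius the known bound was a fixed power of $\log n$. Like that algorithm, ours uses $\tilde O(m+n^{1+\gamma})$ global memory, for any constant $\gamma>0$. With $\tilde O(m+n)$ global memory, we obtain $\mathrm{poly}(\log\log n)$ rounds. The approach resembles the pruned graph exponentiation that Ghaffari and Grunau developed for orienting and coloring graphs.

## 1 Introduction

We show that, on every graph, a ruling set of constant radius can be found in a triple-logarithmic number of scalable MPC rounds. Below we fix the models and recall what is known, before stating the theorems.

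### 1.1 Models and Basic Definitions

**Massively Parallel Computation.** In the MPC model [KSV10, GSZ11], a graph $G=(V,E)$ with $n$ vertices and $m$ edges is spread over many machines. Each machine has a *local memory*, measured in words of $O(\log n)$ bits, and the sum of these is the *global memory*. In one round, every machine computes on its data and then sends and receives at most as many words as it can store. An algorithm is *scalable* if local memory $O(n^\delta)$ suffices, for any constant $\delta\in(0,1)$. The notation $\tilde O$ hides $\mathrm{poly}(\log n)$ factors in memory bounds and $\mathrm{poly}(\log\log n)$ factors in round bounds.

**LOCAL Model.** In the LOCAL model [Lin92], the vertices are processors that exchange unbounded messages along edges in synchronous rounds. After $r$ rounds, the output of a vertex is determined by the vertices within distance $r$, their incident edges, and their inputs and random bits.

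**Ruling Sets.** A *$\beta$-ruling set* is an independent set $I$ such that every vertex is within distance $\beta$ of $I$. We call $\beta$ the *radius*. Radius one is the maximal independent set (MIS) problem, and ruling sets are its standard relaxation. We write $\Delta\ge 2$ for an upper bound on the maximum degree.

### 1.2 State of the Art in Scalable MPC and Distributed Algorithms

**LOCAL Algorithms.** An MIS can be computed in $O(\log n)$ rounds [Lub86, ABI86], and Khoury and Schild recently proved that $\Omega(\log n/\log\log n)$ rounds are necessary [KS26]. A $\beta$-ruling set can be computed in $O(\beta\log^{1/\beta}\Delta)+\mathrm{poly}(\log\log n)$ rounds [KP12, BKP14, Gha16, RG20]. For every constant $\beta$, there is a randomized lower bound of $(\log\log n)^{1/2-o(1)}$ rounds [BBO20].

**Scalable MPC Algorithms.** Ghaffari and Uitto compute an MIS in $\tilde O(\sqrt{\log n})$ rounds [GU19]. The closest work to ours is by Kothapalli, Pai, and Pemmaraju [KPP20]. With global memory $\tilde O(m+n^{1+\gamma})$, they compute a $\beta$-ruling set in
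$$\tilde O\big(\beta\log^{1/(2^{\beta+1}-2)}\Delta\big)$$
rounds. The exponent is $1/6$ for radius two and $1/14$ for radius three. With $\tilde O(m)$ global memory, their exponents are larger. They ask whether $\mathrm{poly}(\log\log n)$ rounds suffice for radius two. Their own algorithm reaches that speed only for radius $\Omega(\log\log\log\Delta)$. To our knowledge, no published algorithm achieves any constant radius on general graphs in $\log^{o(1)}n$ rounds.

Sparse graphs are better understood. Baumecker, Latypov, Maus, and Uitto [BLMU26] compute a 2-ruling set in $O(\log\log\log n)$ rounds when the arboricity is at most $2^{\mathrm{poly}(\log\log n)}$.

**Broader Context: Exponentiation and Pruning.** Graph exponentiation [LW10] collects $r$-hop neighborhoods in $O(\log r)$ MPC rounds by doubling the radius, provided that they fit in memory. The algorithms of [GU19, KPP20] make them fit by sampling vertices. Simulating $r$ steps then requires a sample whose degrees are exponential in $r$, and hence views of size exponential in $r^2$. This is where their powers of $\log n$ come from.

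Ghaffari and Grunau [GG26] got past the same obstacle for low-outdegree orientation. They cut the heaviest branches out of each view before they double it, so that all views stay within a memory budget. They pay for the cuts with slack in the output, namely a larger outdegree. Our ruling-set algorithm also prunes before it exponentiates. Their analysis rests on the input having low arboricity, which we cannot assume, and an independent set tolerates no conflicting edges. We therefore need different pruning rules, and we use none of their lemmas directly.

### 1.3 Our Results

**Theorem 1.1.** *For all constants $\delta,\gamma\in(0,1)$, there is a randomized MPC algorithm that, with high probability, computes a 3-ruling set of any graph in $O(\log\log\log n)$ rounds. It uses $O(n^\delta)$ local memory and $\tilde O(m+n^{1+\gamma})$ global memory.*

A 3-ruling set is also a $\beta$-ruling set for every $\beta\geq3$, so the bound holds for all these radii. The additional global memory can be traded for rounds.

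**Theorem 1.2.** *For every constant $\delta\in(0,1)$, there is a randomized MPC algorithm that, with high probability, computes a 3-ruling set of any graph in $\mathrm{poly}(\log\log n)$ rounds. It uses $O(n^\delta)$ local memory and $\tilde O(m+n)$ global memory.*

**Discussion.** The round complexity in Theorem 1.1 has the order of the logarithm of the LOCAL lower bound of [BBO20]. It is thus the best that exponentiating a LOCAL algorithm could give, even with unlimited memory. Conditional lower bounds of this logarithmic form are known for component-stable algorithms [GKU19], but we do not prove a lower bound here.

Our theorems answer the question of [KPP20] with radius three in place of two. Radius two remains open. So does $O(\log\log\log n)$ rounds with near-linear global memory.

### 1.4 Technical Overview

We maintain an independent set $I$, together with a set $S$ that dominates all vertices at distance more than three from $I$. Progress is measured by the maximum degree $d$ of $G[S]$. Once $d$ is polylogarithmic, an MIS of $G[S]$ finishes the job.

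**Pruning heavy cells.** Group the remaining vertices into stars around $S$, which we call *cells*. We want to exponentiate on the graph of cells. However, a cell may be adjacent to a huge number of others even when $d$ is small.

For each pair of adjacent cells, fix one vertex through which the first reaches the second. By counting short paths, we show that these exit vertices together induce a graph of degree $\mathrm{poly}(d)$. A random independent set of exits therefore hits every cell with many exits, and one hit covers the whole cell. So the heavy cells can be removed from all views, and the rest have degree $\kappa=\mathrm{poly}(d)$. The slack that pays for this pruning is the radius of the ruling set.

**Refining the dominating set.** The process that we simulate inside the views lowers $d$ to $\sqrt d$ in a constant number of LOCAL rounds. Ordinary sparsification of $S$ lowers the degree but costs one hop of domination distance. We regain that hop by arranging each radius-two group as a tree and repeatedly cutting off its heaviest subtree. The process has to be repeated about $\log\log n$ times, so we must simulate many repetitions at once.

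**Exponentiating over large cells.** A view of radius $O(t)$ contains only $\kappa^{O(t)}$ cells, but a single cell may not fit on a machine. We run $t$ refinement steps on a random sample of each cell. These steps select few vertices near any one cell, far fewer than the sample contains. By a union bound over all small selections, a selection that serves the sample also serves all but a polynomially small fraction of the cell. A constant number of samples then handles every vertex.

Each such phase lowers $\kappa$ enough that the next phase can afford $t^2$ steps within the same budget. A phase costs $O(\log t)$ rounds, and the last has $t\le(\log\log n)^2$. The costs add up to $O(\log\log\log n)$.

### 1.5 Other Related Work

**Ruling sets in other settings.** With near-linear memory per machine, a 2-ruling set takes $O(1)$ rounds [CKPU23], even deterministically [GP24]. In LOCAL, $\mathrm{poly}(\log\log n)$ rounds suffice for radius $O(\log\log n)$ [GV07]. They also suffice for radius two on graphs of high girth [BMU25], low arboricity [BLMU26], or bounded local independence [FGH+26].

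**Techniques.** Mitrović, Pan, and Sheu [MPS26] continue the study of peeling in scalable MPC after [GG26]. Our analysis of cutting heaviest subtrees is the classical harmonic bound for greedy set cover [Lov75, Chv79]. The union bound over small selections is the Occam argument of [BEHW87]. Solving a sample and repeating on the violators goes back to Clarkson [Cla95], and in MPC to filtering [LMSV11].

## 2 Preliminaries

Logarithms are binary, and $n$ is a sufficiently large upper bound on the number of vertices of every graph considered. Let $\Lambda=\lceil C\log n\rceil$ for a large constant $C$. In particular, $1+\ln n\le\Lambda/2$. "With high probability" (w.h.p.) means failure probability $e^{-\Omega(\Lambda)}$. We take union bounds over polynomially many such events without comment.

We write $N^r[X]$ for the set of vertices within distance $r$ of $X$, and $N[X]=N^1[X]$.

Sorting and prefix sums take $O(1)$ MPC rounds [GSZ11]. Hence so does aggregating values over neighborhoods, or over the parts of a vertex partition, with $\tilde O(|V|+|E|)$ global memory. In particular, $N^3[X]$ can be computed within these bounds. We also use the following result.

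**Fact 2.1** ([Gha16], with the network decomposition of [RG20]). *There is a LOCAL algorithm that w.h.p. computes an MIS in $O(\log\Delta)+\mathrm{poly}(\log\log n)$ rounds, using $\mathrm{poly}(\log n)$ random bits per vertex.*

### 2.1 Partial Ruling Sets

Given an independent set $I$, let $A(I)=V\setminus N^3[I]$ be the set of *uncovered* vertices. A vertex is *eligible* if it lies in $N[A(I)]$. Eligible vertices have distance at least three from $I$. So $I$ stays independent when we add to it an independent set of eligible vertices. All our additions to $I$ are of this kind.

**Definition 2.2 (Partial Ruling Set).** A *partial ruling set of degree $d$* is a pair $(I,S)$ such that $I$ is independent, $G[S]$ has maximum degree at most $d$, and $A(I)\subseteq N[S]$.

Removing ineligible vertices from $S$ preserves all three properties.

**Definition 2.3 (Star Partition).** A *star partition of degree $\kappa$* of a set $A$ is a family of disjoint vertex sets, called *cells*, such that:

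1. the union of the cells contains $A$;
2. each cell $P$ has a *center* $z_P\in P$ with $P\subseteq N[z_P]$;
3. each cell is adjacent to at most $\kappa$ other cells, where two cells are adjacent if an edge joins them.

At most $(\kappa+1)^r$ cells lie within distance $r$ of a given cell in the graph of cells.

### 2.2 Two Sampling Procedures

The procedure $\mathrm{Hit}(T,d)$ marks each vertex of $T$ independently with probability $1/(2d)$. It returns the marked vertices that have no marked neighbor, which form an independent set.

**Lemma 2.4 (Hitting).** *Let $d\ge\Lambda$, and let $G[T]$ have maximum degree at most $d$. For any fixed $X\subseteq T$ with $|X|\ge d^4$, the output of $\mathrm{Hit}(T,d)$ meets $X$ w.h.p. Consequently, after the output is added to $I$, w.h.p. every uncovered vertex has fewer than $d^4$ vertices of $T$ within distance three.*

*Proof.* Greedily choose at least $|X|/(2d^2)$ vertices of $X$ with pairwise distance at least three in $G[T]$. Each is returned with probability at least $1/(4d)$. These events depend on disjoint sets of marks. All of them fail with probability at most $\exp(-|X|/(8d^3))\le e^{-\Lambda/8}$. For the second statement, take $X=T\cap N^3[v]$ for each vertex $v$. ∎

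The next lemma is the sparsification procedure of [KP12, BKP14].

**Lemma 2.5 (Sparsification).** *Let $G[S]$ have maximum degree at most $d\ge2$, and let $f\ge\Lambda$. In $O(1+\log_f d)$ rounds of LOCAL or MPC, we can compute $S'\subseteq S$ such that $S\subseteq N[S']$ and, w.h.p., $G[S']$ has maximum degree at most $f^2$.*

*Proof.* In step $j=1,\dots,\lceil\log_f d\rceil$, each remaining vertex of $S$ joins $S'$ with probability $p_j=\min\{1,f^j\Lambda/(2d)\}$. The joining vertices and their neighbors are then removed. The last step has $p_j=1$, so $S\subseteq N[S']$.

A vertex with more than $d/f^j$ remaining neighbors survives step $j$ with probability at most $e^{-\Lambda/2}$. Thus, w.h.p., each step $j$ starts with maximum degree at most $d/f^{j-1}$. The expected number of neighbors of a vertex that join in step $j$ is then at most $f\Lambda/2\le f^2/2$. By a Chernoff bound, the actual number is w.h.p. at most $f^2$. Vertices that join in different steps are not adjacent. ∎

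## 3 Ruling-Set Algorithm

We describe the pruning step, then the process to be simulated, and then the exponentiation that combines them.

### 3.1 Prune

> **Algorithm 1: Prune.**
> *Input:* a partial ruling set $(I,S)$ of degree $d\ge\Lambda$.
>
> 1. Remove the ineligible vertices from $S$, and add $\mathrm{Hit}(S,d)$ to $I$. Let $A$ be the set of vertices that are now uncovered.
> 2. Each $v\in A$ chooses a vertex of $S\cap N[v]$, choosing itself if $v\in S$. Each chosen vertex $z$, together with the vertices that chose it, forms a cell with center $z$.
> 3. For each ordered pair $(P,Q)$ of distinct cells such that some vertex of $P\cap A$ has a neighbor in $Q$, fix one such vertex $x(P,Q)$. Let $T_P$ be the set of vertices fixed in $P$, and let $T=\bigcup_P T_P$.
> 4. Add $\mathrm{Hit}(T,d^8)$ to $I$, and delete every cell that contains no uncovered vertex.

**Lemma 3.1.** *Prune takes $O(1)$ MPC rounds and $\tilde O(|V|+|E|)$ global memory. Afterwards $I$ is independent, and w.h.p. the remaining cells form a star partition of $A(I)$ of degree $d^{37}$.*

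*Proof.* Every step consists of sorting and aggregation. Both calls to Hit are on eligible vertices, so $I$ stays independent. The cells are disjoint, because a center either chooses itself or lies outside $A$. The remaining cells contain all uncovered vertices. It remains to bound their degree.

If a cell meets $N^2[u]$, its center is within distance three of $u$. So Lemma 2.4, applied to Step 1, gives w.h.p.:
$$\text{for every }u\in A,\text{ the set }N^2[u]\text{ meets fewer than }d^4\text{ cells.}\tag{1}$$

Let $u\in T$, and note that $T\subseteq A$. If $x(P,Q)\in N[u]$, then both $P$ and $Q$ meet $N^2[u]$. By (1), there are fewer than $d^8$ such pairs. Hence $G[T]$ has maximum degree at most $d^8$.

By Lemma 2.4, w.h.p. every cell $P$ with $|T_P|\ge d^{32}$ receives a vertex of $I$ in Step 4. All of $P$ is within distance two of that vertex, so $P$ is deleted.

Now consider a remaining cell $P$. By (1), each vertex of $T_P$ equals $x(P,Q)$ for fewer than $d^4$ cells $Q$. So $P\cap A$ has neighbors in fewer than $d^{36}$ other cells. The only vertex of $P$ that can lie outside $A$ is $z_P$. Since $N[z_P]\subseteq N^2[v]$ for any $v\in P\cap A$, the center has neighbors in fewer than $d^4$ cells. Altogether, $P$ is adjacent to fewer than $d^{36}+d^4\le d^{37}$ cells. ∎

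### 3.2 Refine

The next procedure will be run on an induced subgraph $H$ of $G$. In this subsection, distances, neighborhoods, coverage, and eligibility all refer to $H$. Ties are broken by identifiers.

> **Algorithm 2: Refine.**
> *Input:* a partial ruling set $(I,S)$ of $H$ of degree $d\ge\Lambda^{72}$. Put $f=d^{1/72}$.
>
> 1. Remove the ineligible vertices from $S$. Apply Lemma 2.5 to $S$ with parameter $f$, obtaining $S_1$. Add $\mathrm{Hit}(S_1,f^2)$ to $I$. Let $A$ be the set of vertices that are now uncovered.
> 2. Each $v\in A$ chooses a vertex $y\in S_1$ within distance two. The vertices that choose $y$ form the *group* $C_y$.
> 3. For each group, build a tree of depth two. The root has one child for each $z\in N[C_y]$, and this child has one leaf for each vertex of $N[z]\cap C_y$. While leaves remain, cut off the child $z$ with the most leaves. Call the set of its leaves a *piece* with *hub* $z$, and delete all other copies of these vertices from the tree.
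> 4. Each piece independently chooses a uniformly random member as its *representative*. Let $T$ be the set of representatives. Add $\mathrm{Hit}(T,f^9)$ to $I$.
> 5. Let $S'$ be the set of hubs of those pieces that still contain an uncovered vertex. Return $(I,S')$.

Step 2 is well defined because $A\subseteq N[S]$ and $S\subseteq N[S_1]$. The pieces partition $A$, and each lies in the closed neighborhood of its hub.

Each vertex $y$ can carry out Step 3 from its constant-radius neighborhood. Hence Refine takes at most $c_1$ LOCAL rounds, for an absolute integer constant $c_1$. It needs $\mathrm{poly}(\log n)$ random bits per vertex, since representatives can be chosen by random priorities.

**Claim 3.2.** *For every group $C_y$ and every vertex $u$ of $H$,*
$$\sum_{\text{pieces }Z\subseteq C_y}\frac{|Z\cap N[u]|}{|Z|}\le\frac{\Lambda}{2}.$$

*Proof.* List the vertices of $N[u]\cap C_y$ as $v_1,\dots,v_q$, in the order in which they are put into pieces. Just before the piece containing $v_i$ is cut, the child $u$ still has at least $q-i+1$ leaves. We cut a heaviest child, so that piece has size at least $q-i+1$. The sum is therefore at most $\sum_{i=1}^q 1/(q-i+1)\le1+\ln n$. ∎

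**Lemma 3.3.** *W.h.p., Refine returns a partial ruling set of $H$ of degree $\sqrt d$.*

*Proof.* The sets $S_1$ and $T$ are eligible when Hit is applied to them, so $I$ stays independent. Every vertex that is still uncovered lies in a piece whose hub is in $S'$. It remains to bound the degree of $H[S']$.

By Lemma 2.5, $H[S_1]$ has maximum degree at most $f^2$. By Lemma 2.4, each $u\in A$ then has fewer than $f^8$ vertices of $S_1$ within distance three. Hence $N[u]$ meets fewer than $f^8$ groups.

For $u\in A$, the number of representatives in $N[u]$ is a sum of independent indicators, one for each piece. By Claim 3.2, its expectation is at most $f^8\Lambda/2\le f^9/2$. So w.h.p. $H[T]$ has maximum degree at most $f^9$. By Lemma 2.4, every vertex that is uncovered after Step 4 has fewer than $f^{36}$ representatives within distance three.

Let $z\in S'$, and let $v\in N[z]$ be uncovered. Each neighbor $z'\in S'$ of $z$ is the hub of some piece. The representative of that piece lies in $N[z']\subseteq N^3[v]$. Different hubs give disjoint pieces, and hence different representatives. Thus $z$ has fewer than $f^{36}=\sqrt d$ neighbors in $S'$. ∎

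The following lemma says that Refine selects few vertices in each cell. This is what will allow us to run it on a sample.

**Lemma 3.4.** *Suppose that $H$ has a star partition of $V(H)$ of degree $\kappa\ge\Lambda$. Start with $I=\emptyset$ and with $S$ the set of centers, and call Refine $t\ge1$ times. Let $(I_H,S_H)$ be the result. Then each of $I_H$ and $S_H$ has at most $\kappa^{10t}$ vertices within distance three of any given cell.*

*Proof.* Consider one call, and suppose that every cell contains at most $\mu$ vertices of its input set $S$.

A group $C_y\subseteq N^2[y]$ meets at most $(\kappa+1)^2$ cells, and the centers of these cells dominate it. Summing Claim 3.2 over these centers counts each piece with total weight at least one. So the group has at most $(\kappa+1)^2\Lambda/2$ pieces.

The hubs and representatives of $C_y$ lie in $N^3[y]$. At most $(\kappa+1)^3\mu$ vertices $y\in S_1$ are within distance three of a given cell. Hence the cell contains at most
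$$(\kappa+1)^5\mu\Lambda/2\le\kappa^6\mu$$
hubs, and the same bound holds for representatives. Every vertex added to $I$ lies in $S$ or is a representative. So the cell gains at most $2\kappa^6\mu$ vertices of $I$.

Initially $\mu=1$. By induction, each cell finally contains at most $\kappa^{6t}$ vertices of $S_H$ and at most $\sum_{i=1}^t2\kappa^{6i}\le4\kappa^{6t}$ vertices of $I_H$. The lemma follows because $4(\kappa+1)^3\kappa^{6t}\le\kappa^{10t}$. ∎

### 3.3 Exponentiate + Prune

We now describe one phase, for a *budget* $B\le n^\delta$ and an integer $t\ge16$. Put $c=10^4c_1$ and
$$D=B^{1/(ct)},\qquad \kappa=D^{37},\qquad d_i=\max\{\kappa^{1/2^i},\Lambda^{72}\},$$
$$g=B^{1/20},\qquad J=\lceil\log_g(\Delta+1)\rceil .$$
We assume that $D\ge\Lambda^{360}$. Then $J\le\Lambda$. Since $\kappa^t=B^{37/c}$, we also have
$$(\kappa+1)^{2c_1t}\le g\qquad\text{and}\qquad \kappa^{10t}\Lambda\le g.\tag{2}$$

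> **Algorithm 3: ExponentiateAndPrune.**
> *Input:*, a partial ruling set $(I,S)$ of $G$ of degree $D$.
>
> 1. Run Prune, obtaining a star partition of degree $\kappa$.
> 2. By graph exponentiation on the graph of cells, let each cell learn the list of cells within distance $c_1t$.
> 3. Set $S^*=\emptyset$. For $j=1,\dots,J$, do the following.
>    - **(a) Sample.** For each cell $P$, let $U_P=(P\cap A(I))\setminus N[S^*]$. If $U_P\ne\emptyset$, sample each of its vertices independently with probability $\min\{1,g^2/|U_P|\}$. Let $H$ be the subgraph induced by the sampled vertices and the centers of the cells with $U_P\neq\emptyset$.
>    - **(b) Simulate.** Starting from $(\emptyset,\text{these centers})$, simulate $t$ calls of Refine on $H$, with degree parameters $d_0,\dots,d_{t-1}$. Let $(I_H,S_H)$ be the result.
>    - **(c) Commit.** Add $I_H$ to $I$. Let $S^{(j)}$ be the set of vertices of $S_H$ that are now eligible in $G$. Add $\mathrm{Hit}(S^{(j)},d_t)$ to $I$, and add $S^{(j)}$ to $S^*$.
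> 4. Return $I$ and the eligible vertices of $S^*$.

The cells, restricted to $V(H)$, form a star partition of $H$ of degree $\kappa$. Their centers dominate $H$ and induce maximum degree at most $\kappa=d_0$. So Step 3(b) starts from a valid input. Since $\sqrt{d_i}\le d_{i+1}$, Lemma 3.3 shows that $(I_H,S_H)$ is w.h.p. a partial ruling set of $H$ of degree $d_t$.

**Claim 3.5.** *W.h.p., Algorithm 3 can be implemented in $O(\log t+J)$ rounds with $O(n^\delta)$ local memory and $\tilde O(|E|+|V|B)$ global memory.*

*Proof.* Reserve $B$ words on one machine for each cell.

Step 2 consists of $O(\log t)$ doublings, in which each cell sends its list to all cells on that list. The radius stays below $2c_1t$, so by (2) each list has at most $g$ entries. Distance is symmetric, so each cell sends and receives at most $g^2$ words per doubling.

In Step 3(a), w.h.p. each cell contributes at most $2g^2+1$ vertices to $H$. These are incident to at most $(2g^2+1)^2(\kappa+1)=O(g^5)$ edges of $H$. Each cell collects these vertices and edges, and draws their random bits for all $t$ calls. It then sends this bundle to every cell on its list. Each cell sends and receives $\tilde O(g^6)\le B$ words.

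A path of length $c_1t$ in $H$ that starts in a cell $P$ stays inside the cells on the list of $P$. So the machine of $P$ can compute the outputs of its own vertices in Step 3(b) without further communication. All machines use the same random bits for the same vertex, so the outputs belong to one execution on $H$.

The remaining operations are Prune, Hit, and aggregations, and each takes $O(1)$ rounds. ∎

**Lemma 3.6.** *W.h.p., each iteration of Step 3 replaces every nonempty set $U_P$ by a subset of size less than $|U_P|/g$.*

*Proof.* Condition on everything that happens before the iteration, and fix a cell $P$ with $U_P\neq\emptyset$. Let $M=\kappa^{10t}$. For $X,Y\subseteq V$ with $|X|,|Y|\le M$, define
$$F(X,Y)=U_P\setminus\big(N_G^3[X]\cup N_G[Y]\big).$$
These sets do not depend on the sample. If $|F(X,Y)|\ge|U_P|/g$, then the sample misses $F(X,Y)$ with probability at most $e^{-g}$. By (2), this is at most $e^{-M\Lambda}$. There are at most $(n+1)^{2M}$ pairs $(X,Y)$. So w.h.p. the sample meets every such set $F(X,Y)$ of size at least $|U_P|/g$.

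Now let $X\subseteq I_H$ and $Y\subseteq S_H$ consist of the vertices that are within distance three of $P\cap V(H)$ in $H$. By Lemma 3.4, both sets have size at most $M$. Since $(I_H,S_H)$ is a partial ruling set of $H$, every sampled vertex of $P$ lies in $N_H^3[X]\cup N_H[Y]$. Distances in $G$ are no larger than in $H$. Thus $F(X,Y)$ contains no sampled vertex, and hence $|F(X,Y)|<|U_P|/g$.

It remains to check that the new $U_P$ is contained in $F(X,Y)$. The set $U_P$ can only shrink. A vertex of $N_G^3[X]$ is covered after Step 3(c). A vertex of $N_G[z]$ with $z\in Y$ is dominated by $S^*$ if $z\in S^{(j)}$. If $z\notin S^{(j)}$, then $z$ is ineligible, so every vertex of $N_G[z]$ is covered. ∎

**Lemma 3.7.** *W.h.p., Algorithm 3 returns a partial ruling set of $G$ of degree*
$$\max\{D^{185/2^t},\Lambda^{360}\}.$$

*Proof.* When $H$ is formed, each of its vertices is uncovered or is the center of a cell that contains an uncovered vertex. So all of them are eligible in $G$. Since $H$ is an induced subgraph, $I_H$ is independent in $G$. Hit is applied only to eligible vertices. Hence $I$ stays independent.

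Each cell has at most $\Delta+1$ vertices. By Lemma 3.6, all sets $U_P$ are empty after $J$ iterations. Therefore $A(I)\subseteq N[S^*]$ at the end.

Let $z$ be a returned vertex of $S^*$, and let $v\in N[z]$ be uncovered at the end. Then $v$ was also uncovered after each call $\mathrm{Hit}(S^{(j)},d_t)$. The graph $G[S^{(j)}]$ has maximum degree at most $d_t$. So by Lemma 2.4, fewer than $d_t^4$ vertices of $S^{(j)}$ are within distance three of $v$.

All neighbors of $z$ are within distance two of $v$. Hence $z$ has fewer than $Jd_t^4\le d_t^5$ neighbors in $S^*$. Finally, $d_t^5=\max\{D^{185/2^t},\Lambda^{360}\}$. ∎

### 3.4 Complete Ruling Set

Let $B_0=2^{(\log\log n)^{c_0}}$, where $c_0\ge4$ is a sufficiently large constant.

**Lemma 3.8.** *Let $B_0\le B\le n^\delta$. W.h.p., a 3-ruling set of $G=(V,E)$ can be computed in*
$$O\big((1+\log_B\Delta)\log\log\log n\big)$$
*rounds, with $O(n^\delta)$ local memory and $\tilde O(|E|+|V|B)$ global memory.*

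*Proof.* Let $t_0=16$ and $t_{i+1}=t_i^2$. Let $q$ be the first index with $t_q\ge\log\log n$, so that $t_q\le(\log\log n)^2$. Put $D_i=B^{1/(ct_i)}$. Since $B\ge B_0$, we have $D_i\ge\Lambda^{360}$ for all $i\le q$.

**Stage 1. Initial sparsification.** Apply Lemma 2.5 to $V$ with $f=\sqrt{D_0}$, obtaining $S$. This takes $O(1+\log_B\Delta)$ rounds, and $(\emptyset,S)$ is a partial ruling set of degree $D_0$.

**Stage 2. Phases.** For $i=0,\dots,q$, run Algorithm 3 with $t=t_i$. For $t\ge16$ we have $185t\le2^t$. So for $i<q$,
$$D_i^{185/2^{t_i}}\le D_i^{1/t_i}=D_{i+1}.$$
By Lemma 3.7, phase $i<q$ therefore returns a valid input for phase $i+1$.

In the last phase, $2^{t_q}\ge\log n$ and $D_q^{185}\le n$. Hence $D_q^{185/2^{t_q}}\le2$, and this phase returns a partial ruling set $(I,S)$ of degree $\Lambda^{360}$ in which all of $S$ is eligible.

By Claim 3.5, phase $i$ takes $O((1+\log_B\Delta)\log t_i)$ rounds. The values $\log t_i$ double from one phase to the next, so their sum is $O(\log t_q)=O(\log\log\log n)$.

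**Stage 3. Completion.** By Fact 2.1, an MIS of $G[S]$ can be computed in $r=\mathrm{poly}(\log\log n)$ LOCAL rounds. The radius-$2r$ balls of $G[S]$, including edges and random bits, occupy $2^{\mathrm{poly}(\log\log n)}$ words. This is at most $\sqrt{B_0}$ if $c_0$ is large enough. So graph exponentiation simulates the algorithm within the budget, in $O(\log r)=O(\log\log\log n)$ rounds.

Add this MIS to $I$, which stays independent. Every previously uncovered vertex lies in $N[S]$, and so is now within distance two of $I$. ∎

**Theorem 1.1 (restated).** *For all constants $\delta,\gamma\in(0,1)$, a 3-ruling set can be computed w.h.p. in $O(\log\log\log n)$ rounds, with $O(n^\delta)$ local memory and $\tilde O(m+n^{1+\gamma})$ global memory.*

*Proof.* Apply Lemma 3.8 with $B=n^{\min\{\delta,\gamma\}}$, for which $\log_B\Delta=O(1)$. ∎

## 4 Near-Linear Global Memory

As in [GG26], we first shrink the graph to free a budget for the vertices that remain. As in [KPP20], we then charge the views of high-degree vertices to their edges.

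**Theorem 1.2 (restated).** *For every constant $\delta\in(0,1)$, a 3-ruling set can be computed w.h.p. in $\mathrm{poly}(\log\log n)$ rounds, with $O(n^\delta)$ local memory and $\tilde O(m+n)$ global memory.*

*Proof.* **Shrinking the graph.** One step of Luby's algorithm selects an independent set and removes it together with its neighbors. In expectation, this removes a constant fraction of the edges [Lub86, ABI86]. By Markov's inequality, after $O(\log B_0)$ steps at most $m/B_0$ edges remain with probability at least $1/2$.

Run $\Lambda$ independent copies in parallel, and keep one that leaves the fewest edges. Let $I$ consist of its selected vertices and of the vertices that are isolated in its remaining graph. Let $G'$ be the rest of the remaining graph. Then $I$ is independent and dominates all vertices outside $G'$. W.h.p., $G'$ has $m'\le m/B_0$ edges.

**Degree classes.** For $j=0,\dots,\lceil\log\log n\rceil$, let
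$$W_j=\big\{v\in V(G'):\ 2^{2^j}\le\deg_{G'}(v)+1<2^{2^{j+1}}\big\}.$$
These sets partition $V(G')$, and $|W_j|\le4m'/2^{2^j}$.

Process the classes one after another. For class $j$, let $G_j$ be the subgraph induced by the currently uncovered vertices of $W_j$. Apply Lemma 3.8 to $G_j$ with budget
$$B_j=\min\{n^\delta,\ 2^{2^j}B_0\},$$
and add the result to $I$. The added vertices were uncovered, so $I$ stays independent. Afterwards all of $W_j$ is covered.

**Complexity.** The degrees in $G_j$ are below $\min\{n,2^{2^{j+1}}\}\le B_j^{O(1)}$. So each class takes $O(\log\log\log n)$ rounds. Its global memory is $\tilde O(m+|W_j|B_j)$, and $|W_j|B_j\le4m'B_0\le4m$. The total number of rounds is
$$O(\log B_0+\log\log n\cdot\log\log\log n)=\mathrm{poly}(\log\log n).\qquad∎$$

## References

- [ABI86] N. Alon, L. Babai, A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms*, 1986.
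- [BBO20] A. Balliu, S. Brandt, D. Olivetti. Distributed lower bounds for ruling sets. FOCS 2020.
- [BEHW87] A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Occam's razor. *Inf. Process. Lett.*, 1987.
- [BKP14] T. Bisht, K. Kothapalli, S. Pemmaraju. Brief announcement: Super-fast t-ruling sets. PODC 2014.
- [BLMU26] M. Baumecker, R. Latypov, Y. Maus, J. Uitto. Near-optimal distributed 2-ruling sets on graphs with low arboricity. arXiv:2606.11974.
- [BMU25] M. Baumecker, Y. Maus, J. Uitto. Near-optimal distributed ruling sets for trees and high-girth graphs. arXiv:2504.21777.
- [Chv79] V. Chvátal. A greedy heuristic for the set-covering problem. *Math. Oper. Res.*, 1979.
- [CKPU23] M. Cambus, F. Kuhn, S. Pai, J. Uitto. Time and space optimal massively parallel algorithm for the 2-ruling set problem. DISC 2023.
- [Cla95] K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM*, 1995.
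- [FGH+26] M. Flin, M. Ghaffari, M. Halldórsson, Y. Maus, A. Nolin. LOCAL LLL in poly(log log n) rounds. arXiv:2610.17133.
- [GG26] M. Ghaffari, C. Grunau. Density-dependent graph orientation and coloring in scalable MPC. arXiv:2603.10639.
- [Gha16] M. Ghaffari. An improved distributed algorithm for maximal independent set. SODA 2016.
- [GKU19] M. Ghaffari, F. Kuhn, J. Uitto. Conditional hardness results for massively parallel computation from distributed lower bounds. FOCS 2019.
- [GP24] J. Giliberti, Z. Parsaeian. Massively parallel ruling set made deterministic. DISC 2024.
- [GSZ11] M. Goodrich, N. Sitchinava, Q. Zhang. Sorting, searching, and simulation in the MapReduce framework. ISAAC 2011.
- [GU19] M. Ghaffari, J. Uitto. Sparsifying distributed algorithms with ramifications in massively parallel computation and centralized local computation. SODA 2019.
- [GV07] B. Gfeller, E. Vicari. A randomized distributed algorithm for the maximal independent set problem in growth-bounded graphs. PODC 2007.
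- [KP12] K. Kothapalli, S. Pemmaraju. Super-fast 3-ruling sets. FSTTCS 2012.
- [KPP20] K. Kothapalli, S. Pai, S. Pemmaraju. Sample-and-gather: Fast ruling set algorithms in the low-memory MPC model. FSTTCS 2020.
- [KS26] S. Khoury, A. Schild. No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model. arXiv:2610.18215.
- [KSV10] H. Karloff, S. Suri, S. Vassilvitskii. A model of computation for MapReduce. SODA 2010.
- [Lin92] N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.*, 1992.
- [LMSV11] S. Lattanzi, B. Moseley, S. Suri, S. Vassilvitskii. Filtering: A method for solving graph problems in MapReduce. SPAA 2011.
- [Lov75] L. Lovász. On the ratio of optimal integral and fractional covers. *Discrete Math.*, 1975.
- [Lub86] M. Luby. A simple parallel algorithm for the maximal independent set problem. *SIAM J. Comput.*, 1986.
- [LW10] C. Lenzen, R. Wattenhofer. Brief announcement: Exponential speed-up of local algorithms using non-local communication. PODC 2010.
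- [MPS26] S. Mitrović, T. Pan, W.-H. Sheu. Fixed-threshold peeling in sublinear MPC: Round-approximation tradeoffs and applications. arXiv:2608.10135.
- [RG20] V. Rozhoň, M. Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. STOC 2020.
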